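\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\MSB}{{\rm MSB}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity of Markov chain occupation laws]
{Stick-breaking, rigidity, and domains of attraction of Markov chain occupation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask which random measures are limits of the empirical occupation measures of a time-inhomogeneous Markov chain, when nothing is assumed about its kernels. Kernels $I+G/n$ are known to produce Markovian stick-breaking measures, among them Dirichlet processes. We prove the converse. On a finite space, every limit of full dimension is a Markovian stick-breaking measure, up to a doubly stochastic change of coordinates, and after a deterministic relabeling of the states the kernels must be $I+G/n$ in Ces\`aro mean. On a countable space, the stick-breaking measures are singled out among all occupation laws by a polynomial tail bound. In both settings we find the exact domains of attraction and show that the limit determines $G$. A four state example shows that other limits occur in lower dimension. We also classify all joint limits of the occupation measure and the current state.
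\end{abstract}

\subjclass[2020]{60J10, 60G57, 60F05}

\keywords{inhomogeneous, Markov, occupation, empirical, stick breaking, GEM, Dirichlet, domain of attraction, simulated annealing}

\maketitle

\section{Introduction and summary}

Let ${\bf T}=\{T_n\}_{n\geq1}$ be a Markov chain on a finite or countable space $\X$, with arbitrary transition kernels $\{K_n\}_{n\ge1}$. When the empirical measures
$$\nu_n=\frac1n\sum_{m=1}^n\delta_{T_m}$$
converge in distribution to a random probability measure $\nu$, we call $\nu$ the occupation law of the chain. This article is about two questions: which occupation laws are possible, and which chains have a given one? Dietz, Lippitt and Sethuraman \cite{DLS} found that one family of chains, modeled on simulated annealing, has occupation laws of `stick-breaking' form. We show that, under a non-degeneracy condition on the limit alone, both the stick-breaking form and that family of chains are forced.

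We first review the measures and chains involved, and then describe the results and the ideas behind them.

\subsection{Markovian stick-breaking measures}
Let $\{X_j\}_{j\ge1}$ be iid Beta$(1,\theta)$ variables. The weights $P_j=X_j\prod_{l<j}(1-X_l)$ form a GEM$(\theta)$ sequence. Given an independent stationary Markov chain $\{T'_j\}_{j\geq 1}$, one may form the random measure
\begin{equation}\label{sb}
\sum_{j=1}^\infty P_j\,\delta_{T'_j}.
\end{equation}
For iid $\{T'_j\}$ this is the Dirichlet process \cite{JS}. The Markovian version was introduced in \cite{DLS}. It has since been used as a prior \cite{LS} and to describe stationary laws in models of gene expression \cite{LST}.

\subsection{Time-inhomogeneous Markov chains}
Gantert \cite{Gantert} observed that the law of large numbers can fail for annealing chains. For kernels $K_n=I+G/n$, with $G$ a finite generator matrix without zero entries, Dietz and Sethuraman \cite{DS} proved that $\nu_n$ converges in distribution and computed the moments of the limit. In \cite{DLS} the limit was identified as \eqref{sb}, also on countable spaces. Related results are due to Engl\"ander and Volkov \cite{EV} for coin-turning processes, and to Miclo \cite{Miclo} for generalized annealing. Bouguet and Cloez \cite{BC} treated finite chains with $nK_n(i,j)\to G_{ij}$ for $i\ne j$. They raised the question of whether other freezing speeds lead to such limits, and noted that their method is confined to speed $1/n$.

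These results start from kernels of a prescribed form. For comparison, Lamperti \cite{Lamperti} found all occupation limits, together with their domains of attraction, for a class of processes with a renewal structure (see \cite{SY} for a multidimensional version), and Dobrushin \cite{Dob} treated arrays of two-state homogeneous chains. We know of no such classification for inhomogeneous chains on a general discrete space.

\subsection{Rigidity of occupation laws}
Suppose that $\X$ has $k$ points, and that ${\bf T}$ has an occupation law $\nu$ whose covariance matrix has the maximal rank $k-1$. We show (Theorem \ref{finite}) that
$$\nu\stackrel d=\sum_{j=1}^\infty P_j\,A(T'_j,\cdot)$$
for an invertible doubly stochastic matrix $A$. Moreover, one can permute the states at each time, deterministically, so that the new kernels $\tilde K_n$ satisfy
$$\frac1n\sum_{m=1}^n m\,(\tilde K_m-I)\to G$$
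for a generator $G$. The matrix $A$ is the average of the permutations. With convergence of the one-dimensional marginals, these conditions are also sufficient. In particular, we obtain the domain of attraction of each Dirichlet distribution (Corollary \ref{dirichlet}).

On a countable space, we show (Theorem \ref{countable}) that the measures \eqref{sb} are exactly the occupation laws which give polynomial probability, with exponent at most $\theta$, to small neighborhoods of the relevant point masses. Again we find the domains of attraction, and prove that the law of $\nu$ determines $G$.

Some condition on $\nu$ is needed: there is a four state chain whose occupation law is not of the above type (Theorem \ref{exotic}). However, if the pair $(\nu_n,T_n)$ converges, then all limits can be described with no condition at all (Theorem \ref{joint}).

\subsection{Ideas of the proofs}
On the time scale $u=\log n$, one would like to pass to a jump process with generators $G(u)$, $u\in\R$. Convergence of $\nu_n$ tells us only that the discounted occupation measure of this process has the same law at all times. It says nothing directly about the joint law with the current state. The main step (Proposition \ref{rigid}) is to show that this already forces $G(u)$ to be constant. An expansion of the Laplace transform of $\nu$ near the point mass $\delta_i$ shows that $G_{ii}$ is constant, and at the next order gives the Riccati equations
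$$\frac{d}{du}G_{ij}-G_{ij}+G_{ij}G_{ji}={\rm const}.$$
These do have non-constant bounded solutions, but only increasing ones, and those are excluded because the row sums are fixed.

Since the kernels are arbitrary, the compactness needed to produce $G(u)$ must also come from $\nu$. In the finite case, the rank condition bounds the determinants of products of kernels from below. This gives a relabeled chain which makes $O(1)$ jumps between times $n$ and $2n$. A convexity argument then shows that the convex hull of the support of $\nu$ is a simplex, and its vertices are the rows of $A$.

\medskip
{\it Organization of the paper.} Section \ref{results} contains the definitions and the main results, Theorems \ref{countable}, \ref{finite}, \ref{exotic} and \ref{joint}, with remarks and corollaries. They are proved in the same order in Section \ref{proofs}.

\section{Statement of results}\label{results}

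Measures are row vectors, and functions are column vectors. We write $\nu(f)=\sum_i\nu(i)f(i)$, and $D_f$ for the diagonal matrix with entries $f(i)$. The space of probability measures on $\X$ carries the $\ell^1$ norm, and $\|M\|=\sup_i\sum_j|M_{ij}|$ for a matrix $M$. A generator is a matrix $G$ with non-negative off-diagonal entries, zero row sums, and $\sup_i|G_{ii}|<\infty$. For $c\geq1$ we put $c^G=e^{(\log c)G}$.

The kernel $K_n$ governs the step from time $n$ to $n+1$. We let $K_{m,n}=K_m\cdots K_{n-1}$, with $K_{n,n}=I$, and let $\pi_n$ be the law of $T_n$. A positive real time index of a discrete sequence is always rounded up, so that for instance $K_{s,t}=K_{\lceil s\rceil,\lceil t\rceil}$.

\subsection{Stick-breaking laws and their domains of attraction}

\begin{defi}[MSB law]
Let $\mu$ be a probability measure on $\X$ with support $S$, and let $G$ be a generator on $S$ with $\mu G=0$. Fix $\theta>0$ with $\theta\geq\sup_i|G_{ii}|$, and put $G^*_{ij}=\mu_jG_{ji}/\mu_i$. Let $\{T'_j\}$ be the chain with kernel $I+G^*/\theta$ started from $\mu$, and $\{P_j\}$ an independent GEM$(\theta)$ sequence. The law of \eqref{sb} is called the Markovian stick-breaking law $\MSB(G,\mu)$.
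\end{defi}

We will use the following known description (cf. \cite{BC}, \cite{LST}). Let $\{Z_u\}_{u\in\R}$ be the stationary jump process with generator $G$ and marginal $\mu$. Its time reversal can be built by running $\{T'_j\}$ at the epochs $0=\tau_0<\tau_1<\cdots$ of a Poisson process of rate $\theta$, and the weights $e^{-\tau_{j-1}}-e^{-\tau_j}$ are GEM$(\theta)$. Hence
\begin{equation}\label{integral}
\int_{-\infty}^0e^u\,\delta_{Z_u}\,du\ \sim\ \MSB(G,\mu).
\end{equation}
In particular, the law does not depend on the choice of $\theta$.

\begin{theorem}[Characterization of stick-breaking laws]\label{countable}
Let $\X$ be finite or countable, and let $\theta>0$. Let $\nu$ be a random probability measure on $\X$ with mean $\mu$, and let $S$ be the support of $\mu$. The following are equivalent.
\begin{itemize}
\item[(1)] $\nu$ is the occupation law of some Markov chain on $\X$, and
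\begin{equation}\label{tail}
\liminf_{\eps\downarrow0}\frac{\log\P(\nu(i)>1-\eps)}{\log\eps}\leq\theta\quad\text{for all } i\in S.
\end{equation}
\item[(2)] $\nu\sim\MSB(G,\mu)$ for a generator $G$ on $S$ with $\mu G=0$ and $\sup_i|G_{ii}|\le\theta$.
\end{itemize}
In this case the law of $\nu$ determines $G$. Moreover, a Markov chain ${\bf T}$ has occupation law $\MSB(G,\mu)$ if and only if, for all $i,j\in S$,
\begin{equation}\label{domain}
\lim_{n\to\infty}\frac1{n^2}\sum_{1\le l\le m\le n}\Big|\P(T_l=i,T_m=j)-\mu_i\big[(m/l)^G\big]_{ij}\Big|=0.
\end{equation}
\end{theorem}

\subsection{Occupation laws on finite spaces}
Now let $\X=\{1,\ldots,k\}$. Here no tail condition is needed.

\begin{defi}[Full measure]
A random probability measure on $\X$ is full if the support of its law spans $\R^k$, or equivalently if its covariance matrix has rank $k-1$.
\end{defi}

\begin{defi}[Labeling]
A labeling is a deterministic sequence $\{\sigma_n\}_{n\geq1}$ of permutations of $\X$. We write $\Sigma_n(a,j)=\one(\sigma_n(a)=j)$ for the associated matrices. The relabeled chain $\tilde T_n=\sigma_n^{-1}(T_n)$ has kernels $\tilde K_n=\Sigma_nK_n\Sigma_{n+1}^{-1}$. Its marginals and empirical measures are denoted $\tilde\pi_n$ and $\tilde\nu_n$.
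\end{defi}

\begin{theorem}[Classification of full occupation laws]\label{finite}
For an arbitrary Markov chain ${\bf T}$ on $\X=\{1,\ldots,k\}$, the following are equivalent.
\begin{itemize}
\item[(1)] $\nu_n$ converges in distribution to a full limit $\nu$.
\item[(2)] There are a labeling, an invertible matrix $A$, a generator $G$, and a strictly positive probability vector $\mu$ such that
\begin{equation}\label{cesaro}
\frac1n\sum_{m=1}^n\Sigma_m\to A,\qquad \frac1n\sum_{m=1}^n m\,(\tilde K_m-I)\to G,\qquad \tilde\pi_n\to\mu .
\end{equation}
\end{itemize}
In this case $A$ is doubly stochastic, $\mu G=0$, and
$$\nu\stackrel d=\tilde\nu A,\qquad\text{where }\tilde\nu\sim\MSB(G,\mu).$$
Every triple $(A,G,\mu)$ with these properties occurs. The law of $\nu$ determines the triple, up to a common permutation of the rows of $A$ and the indices of $G$ and $\mu$.
\end{theorem}

\begin{cor}[Dirichlet limits]\label{dirichlet}
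Let $\alpha_1,\ldots,\alpha_k>0$. A Markov chain on $\X$ has occupation law Dirichlet$(\alpha_1,\ldots,\alpha_k)$ if and only if there is a labeling, equal to the identity outside a set of times of density zero, such that
$$\frac1n\sum_{m=1}^n m\,\tilde K_m(i,j)\to\alpha_j\quad\text{for all } i\neq j.$$
\end{cor}

One might guess that a limit which is not full has the same form, with a singular or rectangular matrix $A$. This is false.

\begin{theorem}[A limit of another type]\label{exotic}
There is a Markov chain on four states with an occupation law which is not the law of $\tilde\nu A$ for any $\tilde\nu\sim\MSB(G,\mu)$ on a finite set, of any size, and any stochastic matrix $A$ with four columns.
\end{theorem}

\subsubsection{Remarks}
We add some comments on these statements.
\vskip .1cm

{\bf 1.} The labeling in Theorem \ref{finite} cannot be avoided. Permuting the states at a set of times of density zero does not affect the occupation law, while it can destroy the convergence of $\pi_n$ and of the averages of $m(K_m-I)$. The same operation explains why \eqref{domain} is an averaged condition.
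\vskip .1cm

{\bf 2.} By the uniqueness of $G$, the law $\MSB(G,\mu)$ is a Dirichlet process only when $G_{ij}=c\mu_j$ for all $i\neq j$ and some constant $c$. Also, $\MSB(G,\mu)$ and $\MSB(G^*,\mu)$ differ unless $G=G^*$. In contrast, the undiscounted occupation times of a stationary homogeneous chain do not distinguish $G$ from $G^*$; see Pemmasani \cite{Pem} for what they do determine. Perron roots of principal submatrices, used in Step 4 of the proof of Proposition \ref{rigid}, also appear there.
\vskip .1cm

{\bf 3.} We do not classify the limits of $\nu_n$ which neither are full nor satisfy \eqref{tail}, except under the joint convergence considered next.

\subsection{Joint limits and simulated annealing}
Let $\X$ again be finite or countable, and define
\begin{equation}\label{Jn}
J_n(i,j)=\E\big[\nu_n(i);\,T_n=j\big]=\frac1n\sum_{m=1}^n\P(T_m=i,T_n=j).
\end{equation}

\begin{defi}[Block process]
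Let $\mu$ be a probability measure on $\X$. Partition its support into blocks, let $[i]$ be the block of $i$, and put $\mu^B=\mu(\cdot\,|B)$. Let $\{p_t\}_{t\ge0}$ be a semigroup of stochastic matrices on the set of blocks, with invariant law $\langle\mu(B)\rangle$, such that $p_t\to I$ entry-wise as $t\downarrow0$. A measurable version $\{Z_u\}_{u\in\R}$ of the corresponding stationary process is called a block process. We put
$$\bar p_t(i,j)=p_t([i],[j])\,\mu^{[j]}(j).$$
\end{defi}

\begin{theorem}[Classification of joint limits]\label{joint}
For an arbitrary Markov chain on $\X$, the pair $(\nu_n,T_n)$ converges in distribution if and only if $J_n$ converges entry-wise to a probability measure $J$ on $\X\times\X$. In this case there is a block process, unique in law, such that $J=D_\mu\int_0^\infty e^{-t}\bar p_t\,dt$, and the limit $(\nu,T)$ is given by
\begin{equation}\label{jointlimit}
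\nu=\int_{-\infty}^0e^u\mu^{Z_u}\,du,\qquad \P(T\in\cdot\,|\,Z)=\mu^{Z_0}.
\end{equation}
Every block process occurs.
\end{theorem}

When $\{p_t\}$ has a bounded generator, and so always when $\X$ is finite, \eqref{integral} turns $\nu$ into the stick-breaking measure $\sum_jP_j\,\mu^{T'_j}$, where $\{T'_j\}$ is a chain on the blocks.

A logarithmico-exponential function of $n$ is one built from $n$ and real constants by finitely many arithmetic operations, exponentials and logarithms.

\begin{cor}[Annealing]\label{annealing}
Let $\X$ be finite. Suppose that $\pi_n\to\mu$, and that each entry of $K_n$ is, for large $n$, a logarithmico-exponential function of $n$. Then $(\nu_n,T_n)$ converges in distribution, with
$$J=D_\mu\lim_{n\to\infty}\big(I+n(I-K_n)\big)^{-1}.$$
\end{cor}

This applies to kernels $K_n(i,j)=q(i,j)e^{-\beta_nc(i,j)}$, $i\ne j$, with any costs $c$ and any logarithmico-exponential schedule $\beta_n$ for which $\pi_n$ converges. For conditions ensuring the latter, see \cite{CC}. Occupation times of such annealing processes were studied by other methods in \cite{Miclo}; the corollary is included as a short illustration of Theorem \ref{joint}.

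\section{Proofs}\label{proofs}

We write $c,C$ for positive constants which may change from line to line. Weak-$*$ convergence of locally bounded functions of a real variable is tested against integrable functions with compact support.

\subsection{A rigidity property of jump processes}
Fix $\theta>0$ and a probability measure $\mu$ with support $S$. Call a Markov jump process $\{Z_u\}_{u\in\R}$ on $S$ {\it admissible} if $Z_u\sim\mu$ for every $u$, and its generators $G(u)$ are measurable in $u$ with $|G_{ii}(u)|\leq\theta$. For such a process, put
$$\xi_v=\int_{-\infty}^ve^{u-v}\,\delta_{Z_u}\,du.$$

Let $B\subset S$ be finite and nonempty. Let $\omega$ be a bounded function on $S$ with $\omega=0$ on $B$ and $\omega\geq\omega_->0$ on $B^c=S\setminus B$. For $R>0$, write $w=Re^u$ and define
$$\psi_j(u)=\E\big[e^{-w\,\xi_u(\omega)};\,Z_u=j\big]>0,\qquad \varrho=\frac{\psi(B^c)}{\psi(B)},$$
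where $\psi(B)=\sum_{j\in B}\psi_j$. Since $w\,\xi_u(\omega)=\int_{-\infty}^uRe^x\omega(Z_x)\,dx$, the Feynman-Kac formula shows that $\psi$ is locally Lipschitz in $\ell^1(S)$ and that, almost everywhere,
\begin{equation}\label{FK}
\psi'=\psi\,\big(G(u)-wD_\omega\big).
\end{equation}

\begin{lemma}\label{ratio}
We have $\varrho\leq C/w$ whenever $w\geq1$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
By \eqref{FK}, $\psi(B)'\geq-\theta\psi(B)$ and $\psi(B^c)'\leq\theta\psi(B)-\omega_-w\,\psi(B^c)$. Hence $\varrho'\leq\theta+(\theta-\omega_-w)\varrho$, that is,
$$\frac d{dw}\big(\varrho\,e^{\omega_-w}w^{-\theta}\big)\leq\theta\,e^{\omega_-w}w^{-\theta-1}.$$
At $w=1$ we have $\varrho\leq e^{\sup\omega}/\mu(B)$. Now integrate.
\end{proof}

\begin{prop}\label{rigid}
Let $Z$ be admissible, and suppose that $\xi_v\stackrel d=\nu$ for every $v\in\R$. Then $G(u)$ is almost everywhere equal to a constant generator, which is determined by the law of $\nu$.
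\end{prop}

\begin{proof}
Put $F(w)=\E[e^{-w\nu(\omega)}]$. The hypothesis gives $\sum_j\psi_j(u)=F(Re^u)$. We will use twice the following fact: if the translates $H(\cdot+y)$ of a function converge in the sense of distributions as $y\to\infty$, then the limit is translation invariant, and so is a constant.
\vskip .1cm

{\it Step 1.} Take $B=\{i\}$ and $\omega\geq1$ on $B^c$. Let $r_j=\psi_j/\psi_i$ for $j\ne i$, so that $\varrho=\sum_{j\neq i}r_j$. Let $H(y)=\frac d{dy}\log F(e^y)$. Since $F(Re^u)=\psi_i(1+\varrho)$, equation \eqref{FK} yields
\begin{equation}\label{logder}
H(u+\log R)=G_{ii}(u)+\sum_{j\neq i}r_jG_{ji}(u)+\big(\log(1+\varrho)\big)'.
\end{equation}
By Lemma \ref{ratio}, as $R\to\infty$ the right side tends to $G_{ii}(\cdot)$ in the sense of distributions. Therefore $G_{ii}$ is a constant, determined by the law of $\nu$.
\vskip .1cm

{\it Step 2.} We go to the next order in \eqref{logder}. By \eqref{FK},
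$$r_j'=G_{ij}-\omega_jwr_j+\eps_j,\qquad
\eps_j=\sum_{l\ne i}r_lG_{lj}-r_j\Big(G_{ii}+\sum_{l\neq i}r_lG_{li}\Big),$$
and $\sum_{j\ne i}|\eps_j|\leq3\theta\varrho+\theta\varrho^2$. Hence, for every $E\subset B^c$, as $R\to\infty$,
$$\sum_{j\in E}\omega_jwr_j\to\sum_{j\in E}G_{ij}$$
in the sense of distributions. As $w\varrho\le C$, the convergence is also weak-$*$. Use this for single points $E$, and for complements of large finite sets to bound the tails of the sums. We obtain the weak-$*$ limits
$$\sum_{j\neq i}wr_jG_{ji}\to\sum_{j\ne i}\frac{G_{ij}G_{ji}}{\omega_j},\qquad
w\log(1+\varrho)=w\varrho+O(w^{-1})\to\sum_{j\neq i}\frac{G_{ij}}{\omega_j}.$$
Now subtract $G_{ii}$ in \eqref{logder}, multiply by $w$, and note that $wf'=(wf)'-wf$. In the sense of distributions,
$$Re^u\big(H(u+\log R)-G_{ii}\big)\to\sum_{j\neq i}\frac1{\omega_j}\big(G_{ij}'-G_{ij}+G_{ij}G_{ji}\big).$$
The left side is a translate of $e^y(H(y)-G_{ii})$, so the limit is a constant. Comparing the choices $\omega=\one_{B^c}$ and $\omega=\one_{B^c}+\one_{\{j\}}$, we find that
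\begin{equation}\label{riccati}
G_{ij}'-G_{ij}+G_{ij}G_{ji}=c_{ij}\qquad(i\neq j),
\end{equation}
where the constants $c_{ij}$ are determined by the law of $\nu$.
\vskip .1cm

{\it Step 3.} By \eqref{riccati}, the bounded functions $G_{ij}$ have Lipschitz versions, which are then $C^1$. The difference $d=G_{ij}-G_{ji}$ solves $d'-d=c_{ij}-c_{ji}$ and is bounded on $\R$, so it is constant. Thus $g=G_{ij}$ solves the autonomous equation
$$g'=c_{ij}+(1+d)g-g^2.$$
A solution which is bounded on $\R$ is either constant, or runs monotonically between two zeros of the right side. The right side is a concave quadratic, and so is positive between its zeros. Hence every $G_{ij}$, $j\neq i$, is non-decreasing. But $\sum_{j\ne i}G_{ij}=-G_{ii}$ is almost everywhere constant by Step 1. So every $G_{ij}$ is constant.
\vskip .1cm

{\it Step 4.} It remains to identify $G_{ij}$. Take $B=\{i,j\}$, $\omega=\one_{B^c}$ and $R=1$. Let $\psi_B$ and $G_B$ be the restrictions to $B$, and let $O$ be the $2\times2$ matrix of ones. By \eqref{FK} and Lemma \ref{ratio}, for each $\eps>0$ and all large $u$, entry-wise,
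$$\psi_BG_B\leq\psi_B'\leq\psi_B(G_B+\eps O).$$
Both matrices generate non-negative semigroups, and $\psi_B$ is strictly positive. Integrating, and letting $\eps\downarrow0$, we see that $u^{-1}\log\psi(B)$ tends to the largest eigenvalue $\beta$ of $G_B$. Since $F(e^u)=\psi(B)(1+\varrho)$, the law of $\nu$ determines $\beta$. Finally, by \eqref{riccati},
$$G_{ij}=G_{ij}G_{ji}-c_{ij}=(\beta-G_{ii})(\beta-G_{jj})-c_{ij},$$
and all terms on the right are determined by the law of $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{countable}: Characterization of stick-breaking laws}
Let $Z$ be admissible, with transition matrices $p(u,v)$. We say that ${\bf T}$ {\it scales to $Z$} along a sequence of $n$'s if, along this sequence and for all $i,j\in S$,
$$\pi_{ne^u}(i)\to\mu_i\ \text{ for a.e. }u,\qquad K_{ne^u,ne^v}(i,j)\to p_{ij}(u,v)\ \text{ for a.e. }u<v.$$
By Scheff\'e's lemma, these probability vectors then converge in $\ell^1(\X)$.

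\begin{lemma}\label{moments}
If ${\bf T}$ scales to $Z$ along a sequence, then along it $\nu_{ne^v}\xrightarrow{d}\xi_v$ for every $v$.
\end{lemma}

\begin{proof}
For bounded $f$ and $N\geq1$, the moment $\E[\nu_{ne^v}(f)^N]$ equals, up to $O(1/n)$,
$$N!\int_{u_1<\cdots<u_N<v}e^{\sum_l(u_l-v)}\,\pi_{ne^{u_1}}D_fK_{ne^{u_1},ne^{u_2}}\cdots D_fK_{ne^{u_{N-1}},ne^{u_N}}f\;du.$$
By dominated convergence this tends to $\E[\xi_v(f)^N]$. The case $N=1$ shows that the means converge to $\mu$, which gives tightness. The moments identify the limit.
\end{proof}

In the next two lemmas, we assume that $\nu_n\xrightarrow{d}\nu$ and that \eqref{tail} holds.

\begin{lemma}\label{holding}
For $i\in S$, $\lambda>1$ and $0<a<b$,
$$\lim_{n\to\infty}\int_a^b\big(\lambda^{-\theta}-K_{ns,n\lambda s}(i,i)\big)^+ds=0.$$
\end{lemma}

\begin{proof}
Let $W=1-\nu(i)$ and $g(z)=\E[e^{-zW}]$. By \eqref{tail}, the point $0$ is in the support of $W$, so $g'(z)/g(z)\to0$ as $z\to\infty$. Also, as $g(z)\geq e^{-1}\P(W<1/z)$,
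\begin{equation}\label{gtail}
\limsup_{z\to\infty}\frac{\log g(z)}{\log z}\geq-\theta.
\end{equation}
Let $O_n(t)=\int_0^t\one(T_{ns}\neq i)\,ds$, and put
$$g_n(t,z)=\E\big[e^{-zO_n(t)}\big],\qquad \eta_n(t,z)=\E\big[e^{-zO_n(t)};\,T_{nt}\neq i\big].$$
Then $g_n(t,z)\to g(tz)$ locally uniformly. Since $\eta_n=-z^{-1}\partial_tg_n$, also $\eta_n(t,z)\to|g'(tz)|$ weak-$*$ in $t$. Splitting according to whether the chain is at $i$ at both times $ns$ and $n\lambda s$, the Markov property gives
$$g_n(\lambda s,z)\leq\eta_n(s,z)+\eta_n(\lambda s,z)+g_n(s,z)\,K_{ns,n\lambda s}(i,i).$$
Divide by $g_n(s,z)$, set $z=e^y$, and average over $y\in[0,V]$. As $|g'|$ is non-increasing, the upper limit of the integral in the lemma is at most
$$\int_a^b\Big(\lambda^{-\theta}-\frac1V\int_0^V\frac{g(\lambda se^y)}{g(se^y)}\,dy\Big)^+ds+\frac2V\int_0^V\!\!\int_a^b\frac{|g'(se^y)|}{g(se^y)}\,ds\,dy.$$
The second term vanishes as $V\to\infty$. For the first, since $g\leq1$ is non-increasing, Jensen's inequality gives
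\begin{align*}
\frac1V\int_0^V\frac{g(\lambda se^y)}{g(se^y)}\,dy
&\geq\exp\Big\{\frac1V\Big(\int_V^{V+\log\lambda}-\int_0^{\log\lambda}\Big)\log g(se^y)\,dy\Big\}\\
&\geq g(\lambda be^V)^{(\log\lambda)/V}.
\end{align*}
By \eqref{gtail}, the last expression has upper limit at least $\lambda^{-\theta}$ as $V\to\infty$.
\end{proof}

\begin{lemma}\label{compact}
Every sequence $n\to\infty$ has a subsequence along which ${\bf T}$ scales to an admissible process.
\end{lemma}

\begin{proof}
{\it Step 1.} Integrate Lemma \ref{holding} over $\lambda$, and pass to a subsequence, so that for a.e. pair $u<v$,
\begin{equation}\label{stay}
\liminf_nK_{ne^u,ne^v}(i,i)\geq e^{-\theta(v-u)}\quad\text{for all }i\in S.
\end{equation}
Since $\E[\nu_n]\to\mu$, we have $\pi_{ne^u}(i)\to\mu_i$ weak-$*$ in $u$. Average the inequality $\pi_{ne^v}(i)\geq\pi_{ne^u}(i)K_{ne^u,ne^v}(i,i)$ over $u\in[v-\delta,v]$, and let $n\to\infty$ and then $\delta\downarrow0$. This gives $\liminf_n\pi_{ne^v}(i)\geq\mu_i$ for all $i\in S$ and a.e. $v$. As $\mu$ has total mass one, $\pi_{ne^v}\to\mu$ in $\ell^1$ for a.e. $v$.
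\vskip .1cm

{\it Step 2.} Choose a countable dense set $\mathcal T\subset\R$ of such times $v$, so that \eqref{stay} holds for all pairs from $\mathcal T$, and for all pairs formed by a point of $\mathcal T$ and a point outside a fixed null set. By Fubini's theorem, an iid Gaussian sample has these properties almost surely. Along a further subsequence, $K_{ne^u,ne^v}(i,j)$ has a limit $p_{ij}(u,v)$ for all $u<v$ in $\mathcal T$ and $i,j\in S$.

Since $\pi_{ne^u}(i)K_{ne^u,ne^v}(i,\cdot)\leq\pi_{ne^v}$, the rows indexed by $S$ converge in $\ell^1(\X)$ to probability measures on $S$. So the matrices $p(u,v)$ are stochastic, satisfy the Chapman-Kolmogorov equations, and preserve $\mu$. By \eqref{stay}, $\|p(u,v)-I\|\leq2\theta(v-u)$. Hence they extend to a Lipschitz family with the same properties, indexed by all real $u\leq v$.
\vskip .1cm

{\it Step 3.} A Lipschitz function with values in $\ell^1$ is differentiable a.e. Therefore, for a.e. $v$, the map $xp(u_0,\cdot)$ is differentiable at $v$ for all rational $u_0<v$ and all point masses $x$, and so, by the Lipschitz bound, for all $x\in\ell^1(S)$. If $u_0$ is close to $v$, then $p(u_0,v)$ is invertible. Taking $x=\delta_i\,p(u_0,v)^{-1}$, we see that the rows of $h^{-1}(p(v,v+h)-I)$ converge in $\ell^1$ as $h\downarrow0$. The limit $G(v)$ is a generator with $|G_{ii}(v)|\leq\theta$, and $\partial_vp(u,v)=p(u,v)G(v)$ row by row. By uniqueness for this linear equation, $p$ is the transition function of an admissible process.
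\vskip .1cm

{\it Step 4.} For a.e. $u<v$, and $u',v'\in\mathcal T$ with $u<u'<v'<v$, \eqref{stay} gives
$$\liminf_nK_{ne^u,ne^v}(i,j)\geq e^{-\theta(u'-u)}p_{ij}(u',v')\,e^{-\theta(v-v')}.$$
Letting $u'\downarrow u$ and $v'\uparrow v$, the lower limit is at least $p_{ij}(u,v)$. All rows have total mass one, so $K_{ne^u,ne^v}(i,j)\to p_{ij}(u,v)$.
\end{proof}

\subsubsection{Completion of the proof of Theorem \ref{countable}}
Observe first that \eqref{domain} is equivalent to
\begin{equation}\label{inmeasure}
\P(T_{ns}=i,T_{nt}=j)\to\mu_i\big[(t/s)^G\big]_{ij}\quad\text{locally in measure on }0<s<t,
\end{equation}
for all $i,j\in S$. By Scheff\'e's lemma, this in turn says that every sequence has a subsequence along which ${\bf T}$ scales to the stationary process with generator $G$. By Lemma \ref{moments} and \eqref{integral}, condition \eqref{domain} implies that ${\bf T}$ has occupation law $\MSB(G,\mu)$.

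Assume (2). The chain with $T_1\sim\mu$ and $K_n=(1+1/n)^G$ on $S$ satisfies \eqref{domain}, so $\nu$ is an occupation law. Also $\P(\nu(i)>1-\eps)\geq\P(T'_1=i,P_1>1-\eps)=\mu_i\eps^\theta$, which gives \eqref{tail}. Proposition \ref{rigid} shows that the law of $\nu$ determines $G$.

Assume (1), and let ${\bf T}$ be any chain with occupation law $\nu$. By Lemma \ref{compact}, every sequence has a subsequence along which ${\bf T}$ scales to an admissible $Z$. By Lemma \ref{moments}, $\xi_v\stackrel d=\nu$ for all $v$. By Proposition \ref{rigid}, $Z$ has a constant generator $G$, which is the same for all subsequences. Then $\mu G=0$, and $\nu\sim\MSB(G,\mu)$ by \eqref{integral}. By the first paragraph, ${\bf T}$ satisfies \eqref{domain}. \qed

\subsection{Proof of Theorem \ref{finite}: Classification of full occupation laws}
Given a labeling, let $d_n=\sum_a(1-\tilde K_n(a,a))$. Call the labeling {\it slow} if
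$$\limsup_{n\to\infty}\sum_{m=n}^{2n}\sum_a\big|\log\tilde K_m(a,a)\big|<\infty.$$
A slow labeling satisfies $\sum_{m\leq n}md_m=O(n)$. For any labeling, the identity $\tilde K_{m,n}-I=\sum_{l=m}^{n-1}\tilde K_{m,l}(\tilde K_l-I)$, used twice, gives
\begin{equation}\label{product}
\Big\|\tilde K_{m,n}-I-\sum_{l=m}^{n-1}(\tilde K_l-I)\Big\|\leq4\Big(\sum_{l=m}^{n-1}d_l\Big)^2.
\end{equation}
We will also use the matrix valued measures $\Gamma_n=\sum_{m\geq1}(\tilde K_m-I)\,\delta_{m/n}$ on $(0,\infty)$. Their off-diagonal entries are non-negative, and their rows sum to zero.

\begin{lemma}\label{abel}
If $\frac1n\sum_{m\le n}\Sigma_m\to A$ and $\sum_{m\leq n}md_m=O(n)$, then $\E\|\nu_n-\tilde\nu_nA\|\to0$.
\end{lemma}

\begin{proof}
Let $E_m=\sum_{l\leq m}(\Sigma_l-A)=o(m)$. Summation by parts gives
$$n(\nu_n-\tilde\nu_nA)=\sum_{m\leq n}\delta_{\tilde T_m}(\Sigma_m-A)=\delta_{\tilde T_n}E_n+\sum_{m<n}\big(\delta_{\tilde T_m}-\delta_{\tilde T_{m+1}}\big)E_m.$$
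The expected norm is at most $\|E_n\|+2\sum_{m<n}d_m\|E_m\|=o(n)$.
\end{proof}

The next lemma lets us use $-\log|\det K_{m,n}|$ as a clock for the chain, an idea which goes back to Goodman \cite{Goodman}.

\begin{lemma}\label{matrix}
Let $K$ be a $k\times k$ stochastic matrix, and let $\kappa$ be the maximum of $\prod_aK(a,\tau(a))$ over permutations $\tau$. If $|\det K|>0.9$, then $\kappa\geq|\det K|^2$. In all cases, $\kappa\geq|\det K|^{C}$ with $C=C(k)$.
\end{lemma}

\begin{proof}
By Hadamard's inequality, $|\det K|^2\leq\prod_a\sum_bK(a,b)^2\leq\prod_a\max_bK(a,b)$. If $|\det K|>0.9$, every row has an entry above $0.81$. Were two of these in one column, the difference of the two rows would have $\ell^1$ norm at most $0.38$, which would force $|\det K|\leq0.38$. This proves the first claim. If $|\det K|\leq0.9$, use $\kappa\geq|\det K|/k!$.
\end{proof}

\subsubsection{Proof that (1) implies (2)}
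There are six steps.
\vskip .1cm

{\it Step 1.} We show that $\liminf_n|\det J_n|>0$, with $J_n$ as in \eqref{Jn}. Let $\Lambda_n(i,j)=\E[\nu_n(i)\nu_n(j)]$. Then $\Lambda_n\to\Lambda$, which is positive definite because $\nu$ is full. Sorting pairs of times by the later one,
$$n^2\Lambda_n=\sum_{m\leq n}\big[m(J_m+J_m^\top)-D_{\pi_m}\big].$$
For $m>n$, the Markov property gives $mJ_m=nJ_nK_{n,m}+O(m-n)$. Let $N=\lceil(1+\eps)n\rceil$, and let $\bar K$ be the average of $K_{n,m}$ over $n<m\leq N$. Then
$$N^2\Lambda_N-n^2\Lambda_n=n(N-n)\big[J_n\bar K+(J_n\bar K)^\top\big]+O\big((N-n)^2\big).$$
So the symmetric part of $J_n\bar K$ is $\Lambda+O(\eps)+o(1)$. For a small fixed $\eps$ and all large $n$, it follows that $x^\top J_n\bar Kx\geq c|x|^2$ for all $x$. Hence $|\det(J_n\bar K)|\geq c^k$. As $\bar K$ is stochastic, $|\det\bar K|\leq1$, and the claim follows.
\vskip .1cm

{\it Step 2.} We find a slow labeling. Since $J_{n+1}=J_nK_n+O(1/n)$, Step 1 gives, for large $n$,
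$$\log|\det K_n|=\log|\det J_{n+1}|-\log|\det J_n|+O(1/n).$$
Thus the sums $\sum_{m=n}^{2n}(-\log|\det K_m|)$ are bounded for large $n$. Let $\tau_n$ attain the maximum in Lemma \ref{matrix} for $K_n$, and define $\sigma_1={\rm id}$ and $\sigma_{n+1}=\tau_n\circ\sigma_n$. Then $\prod_a\tilde K_n(a,a)\geq|\det K_n|^C$, so this labeling is slow.
\vskip .1cm

{\it Step 3.} We show that the convex hull $\mathcal K$ of the support of $\nu$ is a simplex. Consider any slow labeling. For $f\in\R^k$ and $t>0$, put
$$\Phi(f)=\E\big[e^{\nu(f)}\big],\qquad \phi^n_a(t,f)=\E\Big[\exp\Big\{\int_0^tf(T_{ns})\,ds\Big\};\,\tilde T_{nt}=a\Big].$$
On compact sets, and uniformly in $n$, the functions $\phi^n$ are Lipschitz in $f$ and, by slowness, have bounded variation in $t$. By Helly's theorem and weak-$*$ compactness, every sequence has a subsequence along which
\begin{equation}\label{helly}
\phi^n(t,f)\to\phi(t,f)\ \text{ for all }t,f,\qquad\text{and}\qquad\Sigma_{nt}\to A(t)\ \text{ weak-}*.
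\end{equation}
The matrices $A(t)$ are doubly stochastic, and $\sum_a\phi_a(t,f)=\Phi(tf)$. We have $\partial_t\sum_a\phi_a^n=\phi^n\Sigma_{nt}f$. Integrating and passing to the limit, we get for a.e. $t$ and all $f$ that
\begin{equation}\label{flux}
\phi(t,f)A(t)f=\E\big[\nu(f)e^{t\nu(f)}\big].
\end{equation}
By slowness, for $t<t'<2t$ and large $n$, the relabeled chain stays at $a$ from time $nt$ to time $nt'$ with conditional probability at least $c$. Hence
\begin{equation}\label{hold}
\Phi(t'f)\geq c\,\phi_a(t,f)\exp\int_t^{t'}(A(s)f)_a\,ds.
\end{equation}

Fix a Lebesgue point $t$ of $A(\cdot)$ at which \eqref{flux} holds. Let $h(f)=\max_{x\in\mathcal K}x(f)$ be the support function of $\mathcal K$. For fixed $f$, let $q$ be a limit point, as $z\to\infty$, of the probability vectors $\phi(t,zf)/\Phi(tzf)$. Applying \eqref{flux} to $zf$, we find
\begin{equation}\label{average}
\sum_aq_a\,(A(t)f)_a=h(f).
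\end{equation}
If $q_a>0$, apply \eqref{hold} to $zf$, and use that $z^{-1}\log\Phi(tzf)\to th(f)$. This gives $\int_t^{t'}(A(s)f)_a\,ds\leq(t'-t)h(f)$, and so $(A(t)f)_a\leq h(f)$. In view of \eqref{average}, for every $f$ there is an $a$ with $h(f)=(A(t)f)_a$.

By continuity, off a finite union of hyperplanes $h$ is locally equal to one of these $k$ linear forms. The gradient of a support function, where it exists, lies in the convex set. Therefore $h$ agrees on a dense set with the support function of the convex hull of those rows of $A(t)$ which lie in $\mathcal K$, and $\mathcal K$ equals this hull. Since $\mathcal K$ spans $\R^k$, all $k$ rows of $A(t)$ lie in $\mathcal K$ and are linearly independent.

So $\mathcal K$ is a simplex. Fix an order of its vertices, and let $A$ be the matrix with these rows. It is invertible and doubly stochastic. We have shown that, for any slow labeling and any limit \eqref{helly},
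$$A(t)=\Theta(t)A\quad\text{for a.e. }t,\ \text{ where }\Theta(t)\text{ is a permutation matrix}.$$
\vskip .1cm

{\it Step 4.} We change the labeling so that $\Theta(t)=I$. Let $\tilde\nu=\nu A^{-1}$. This is a random probability vector, and the support of its law contains every $\delta_i$. Let $b_i$ be the $i$th column of $A^{-1}$, so that $\tilde\nu(i)=\nu(b_i)$. Choose $\eta\in(0,1/2)$ with $(1-2\eta)^k>0.95$, and then $z$ so large that
$$\E\big[\tilde\nu(i)e^{z\tilde\nu(i)}\big]\geq(1-\eta)\,\E\big[e^{z\tilde\nu(i)}\big]\quad\text{for all }i.$$
Define stochastic matrices
$$M_n(i,a)=\E\big[e^{z\nu_n(b_i)};\,\tilde T_n=a\big]\big/\E\big[e^{z\nu_n(b_i)}\big].$$
Since $\|\nu_n-\nu_m\|\leq2\log(n/m)$ for $m\leq n$, the Markov property gives, for any labeling,
\begin{equation}\label{transport}
\|M_n-M_m\tilde K_{m,n}\|\leq C\log(n/m).
\end{equation}
Along a subsequence as in \eqref{helly}, $M_{nt}$ tends to the matrix $M(t)$ whose $i$th row is $\phi(t,zb_i/t)/\Phi(zb_i)$. Taking $f=zb_i/t$ in \eqref{flux}, we obtain
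\begin{equation}\label{diagonal}
\big(M(t)\Theta(t)\big)_{ii}\geq1-\eta\quad\text{for all }i\text{ and a.e. }t.
\end{equation}
By Gershgorin's theorem, $|\det M(t)|\geq(1-2\eta)^k$. By \eqref{transport}, $|\det M_{nt}|\leq|\det M_n|+C\log t+o(1)$ for $t>1$. Let $t\downarrow1$. Since the original sequence was arbitrary, $|\det M_n|>0.95$ for all large $n$.

By Lemma \ref{matrix}, for large $n$ all the entries of $M_n$ along some permutation exceed $0.9$. Composing $\sigma_n$ with this permutation, we get a new labeling for which
\begin{equation}\label{good}
M_n(i,i)>0.9\quad\text{for all }i\text{ and all large }n.
\end{equation}
We use this labeling from now on. For large $n$,
$$\tr\big(M_n(\tilde K_n-I)\big)=\sum_a\sum_{i\neq a}\tilde K_n(a,i)\big(M_n(i,a)-M_n(a,a)\big)\leq-0.8\,d_n.$$
Together with \eqref{transport}, this yields, for large $m\leq n$,
\begin{equation}\label{trace}
0.8\sum_{l=m}^{n-1}d_l\leq\tr M_m-\tr M_n+C\log\frac nm\leq C\Big(\|\tilde K_{m,n}-I\|+\log\frac nm\Big).
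\end{equation}
Also, \eqref{transport} and \eqref{good} give $0.9\leq\tilde K_n(a,a)+0.1+O(1/n)$. Hence the new labeling is slow, and Step 3 and \eqref{diagonal} apply to it. But \eqref{diagonal} and \eqref{good} force $\Theta(t)=I$. Thus every weak-$*$ limit point of $\Sigma_{nt}$ equals $A$, which proves the first limit in \eqref{cesaro}.
\vskip .1cm

{\it Step 5.} By Lemma \ref{abel}, $\tilde\nu_n\xrightarrow{d}\tilde\nu$. The mean $\mu$ of $\tilde\nu$ is strictly positive. By \eqref{good}, $\tilde\pi_n(a)\geq c$ for large $n$. By slowness, there is a $\theta>0$ such that $\prod_{l=m}^{n-1}\tilde K_l(a,a)\geq c\,(m/n)^\theta$ for large $m\leq n$. Considering the event that the chain stays at $a$ from time $\eps n$ to time $n$, we get $\P(\tilde\nu(a)\geq1-\eps)\geq c\,\eps^\theta$. So Theorem \ref{countable} applies to the relabeled chain: $\tilde\nu\sim\MSB(G,\mu)$ for a generator $G$, and $\{\tilde T_n\}$ satisfies \eqref{inmeasure}.
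\vskip .1cm

{\it Step 6.} Every sequence has a subsequence along which $\Gamma_n$ converges vaguely to some $\Gamma$, and along which $\tilde\pi_{ns}\to\mu$ and $\tilde K_{ns,nt}\to(t/s)^G$ for a.e. $s<t$. By \eqref{trace} and \eqref{product}, for a.e. $s<t<2s$,
$$\|\Gamma[s,t)\|\leq C\log\frac ts,\qquad\big\|(t/s)^G-I-\Gamma[s,t)\big\|\leq C\log^2\frac ts.$$
The first bound shows that $\Gamma$ has no atoms. So the second holds for all $s<t<2s$, and it gives $\Gamma(dt)=G\,dt/t$. Since $\sum_{m\leq\eps n}md_m\leq C\eps n$, we conclude that
$$\frac1n\sum_{m\leq n}m(\tilde K_m-I)=\int_{(0,1]}t\,\Gamma_n(dt)\to G.$$
Finally, $\limsup_n\|\tilde\pi_n-\tilde\pi_{ns}\|\leq C\log(1/s)$ for $s<1$. Letting $s\uparrow1$ gives $\tilde\pi_n\to\mu$. These limits do not depend on the subsequence, so \eqref{cesaro} holds. \qed

\subsubsection{Completion of the proof of Theorem \ref{finite}}
Assume (2). The second limit in \eqref{cesaro} gives $\sum_{m\leq n}md_m=O(n)$, and $\int_{(0,t]}s\,\Gamma_n(ds)\to tG$ for every $t$. Hence $\Gamma_n\to G\,dt/t$ vaguely. Divide $[s,t]$ into $r$ intervals of equal logarithmic length. By \eqref{product}, the product of the kernels over each is $(t/s)^{G/r}+O(r^{-2})+o(1)$. All these matrices are stochastic, so the errors add. Letting $r\to\infty$,
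\begin{equation}\label{pointwise}
\tilde K_{ns,nt}\to(t/s)^G\quad\text{for all }0<s<t.
\end{equation}
Since $\tilde\pi_n\to\mu$, we get $\mu G=0$. By Lemma \ref{moments}, $\tilde\nu_n\xrightarrow{d}\tilde\nu\sim\MSB(G,\mu)$, and by Lemma \ref{abel}, $\nu_n\xrightarrow{d}\tilde\nu A$.

The support of the law of $\tilde\nu$ contains every $\delta_a$. So $\tilde\nu A$ is full, and the rows of $A$ are the extreme points of the convex hull of its support. Once these are ordered, the law of $\nu$ determines that of $\tilde\nu$. It then determines $\mu=\E[\tilde\nu]$ and, by Theorem \ref{countable}, $G$.

Last, let a triple $(A,G,\mu)$ be given. By Birkhoff's theorem $A$ is a convex combination of permutation matrices, so some labeling has Ces\`aro limit $A$. Take $\tilde T_1\sim\mu$, $\tilde K_n=(1+1/n)^G$ and $T_n=\sigma_n(\tilde T_n)$. Then \eqref{cesaro} holds. \qed

\subsubsection{Proof of Corollary \ref{dirichlet}}
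By \cite{JS}, the Dirichlet law is $\MSB(G,\mu)$ with $G_{ij}=\alpha_j$ for $i\neq j$, and $\mu$ proportional to $\alpha$. It is full, and we may take $A=I$. Permutation matrices have Ces\`aro limit $I$ exactly when they equal $I$ off a set of density zero. The condition $\tilde\pi_n\to\mu$ is automatic here: \eqref{pointwise} uses only the second limit in \eqref{cesaro}, and all rows of $(1/s)^G$ tend to $\mu$ as $s\downarrow0$. \qed

\subsection{Proof of Theorem \ref{exotic}: A limit of another type}
A survival function with an undamped oscillation in its leading term cannot belong to a sojourn time of a finite homogeneous chain \cite{OC}. We produce one with periodic rates, in such a way that the law of the sojourn does not depend on its starting time.
\vskip .1cm

{\it Step 1.} For $a=1,2,3$, let $v_a(u)=2+\cos(u-2\pi a/3)$. Then
$$\sum_av_a(u)v_a(u+t)=\tfrac32\,(8+\cos t).$$
Fix $b>0$. Let $\{Z_u\}_{u\geq0}$ be the jump process on $\{0,1,2,3\}$, started at $0$, whose only nonzero jump rates are
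$$G_{0a}(u)=\tfrac{2b}{27}\,v_a(u)^2,\qquad G_{a0}(u)=1-v_a'(u)/v_a(u)>0.$$
It leaves $0$ at constant rate $b$. An excursion from $0$ begun at time $u$ lasts longer than $t$ with probability
$$\sum_a\tfrac2{27}\,v_a(u)^2\,e^{-t}\,\frac{v_a(u+t)}{v_a(u)}=\tfrac19\,e^{-t}(8+\cos t)=:\bar F(t),$$
whatever $u$ is. So $\one(Z_u=0)$ is an alternating renewal process. Let $\{I_u\}_{u\in\R}$ be its stationary version, $W_v=\int_{-\infty}^ve^{u-v}I_u\,du$, and $W=W_0$. Note that $W>0$ a.s.

Put $T_n=0$ if $Z_{\log n}=0$. Otherwise, let $T_n\in\{1,2,3\}$ be congruent to $Z_{\log n}+n$ modulo $3$. This is a Markov chain. As $Z$ has bounded rates, it makes $O(\log n)$ jumps on average by time $\log n$. Between jumps, ${\bf T}$ either rests at $0$ or cycles through $1,2,3$. The renewal theorem then gives
$$\nu_n\xrightarrow{d}\nu=\big\langle W,\tfrac{1-W}3,\tfrac{1-W}3,\tfrac{1-W}3\big\rangle.$$
\vskip .1cm

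{\it Step 2.} We show that, for small $b$, the function $w\,\E[e^{-wW}]$ is bounded but has no limit as $w\to\infty$. Since $W_v$ is stationary and $W_v'=I_v-W_v$, we have $\E[\varphi(W)I_0]=\E[\varphi(W)W]$ for continuous $\varphi$. On the event $I_0=0$, decompose according to the time $-t$ of the last departure from $0$. Departures occur at rate $b$, so
$$\E[\varphi(W)]=\E[W\varphi(W)]+b\int_0^\infty\bar F(t)\,\E\big[W\varphi(e^{-t}W)\big]dt.$$
Take $\varphi(x)=we^{-wx}$, and substitute $y=wWe^{-t}$. With ${\rm i}=\sqrt{-1}$ and Euler's function $\Gamma$,
\begin{align*}
w\,\E[e^{-wW}]&=\E\big[wWe^{-wW}\big]+\frac b9\,\E\int_0^{wW}\Big(8+\cos\log\frac{wW}y\Big)e^{-y}dy\\
&=\frac b9\Big(8+{\rm Re}\big\{w^{\rm i}\,\Gamma(1-{\rm i})\,\E[W^{\rm i}]\big\}\Big)+o(1).
\end{align*}
As $b\downarrow0$, $\E[W]=(1+b\int_0^\infty\bar F)^{-1}\to1$, and so $\E[W^{\rm i}]\to1$. Fix $b$ with $\E[W^{\rm i}]\neq0$.
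\vskip .1cm

{\it Step 3.} Suppose that $\nu\stackrel d=\tilde\nu A$, where $\tilde\nu\sim\MSB(G,\mu)$ for a constant generator $G$ on a finite set $S$. Then $W\stackrel d=\tilde\nu(\omega)$ with $\omega=A(\cdot,0)\geq0$. The set $B=\{\omega=0\}$ is nonempty, since otherwise $w\,\E[e^{-wW}]\to0$. Let $\psi$ be as in \eqref{FK}, for the stationary process with generator $G$ and $R=1$.

By Step 2, $e^u\psi(u)$ is bounded. By Lemma \ref{ratio}, $e^u\psi(B^c)=O(e^{-u})$. Hence $\chi=e^u\psi_B$ solves
$$\chi'=\chi L+\zeta,\qquad L=G_B+I,\qquad 0\leq\zeta=O(e^{-u}).$$
The matrices $e^{uL}$, $u\geq0$, are non-negative, and $\chi(u)\geq\chi(0)e^{uL}$ with $\chi(0)$ strictly positive. So they are bounded. By the Perron-Frobenius theorem applied to $L+CI$, the spectrum of $L$ then lies in the disc $|z+C|\leq C$, which meets the imaginary axis only at $0$. Thus the bounded family $e^{uL}$ converges. By variation of constants, $\chi(u)$ converges, and so does $e^u\sum_j\psi_j(u)=w\,\E[e^{-wW}]$. This contradicts Step 2. \qed

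\subsection{Proof of Theorem \ref{joint} and Corollary \ref{annealing}: Joint limits}
The argument is based on an approximate resolvent equation. Resolvents also give necessary and sufficient conditions for metastability of homogeneous processes \cite{LMS}. The block structure in Step 3 is of the type found by Doob \cite{Doob} for measurable transition functions.

\subsubsection{Proof of Theorem \ref{joint}}
If $(\nu_n,T_n)\xrightarrow{d}(\nu,T)$, then $J_n(i,j)\to\E[\nu(i);T=j]$, which is a probability measure. Conversely, suppose that $J_n\to J$. The convergence holds in $\ell^1$. The marginals of $J_n$ are $\frac1n\sum_{m\le n}\pi_m$ and $\pi_n$. So $\pi_n$ tends to a probability measure $\mu$, and both marginals of $J$ equal $\mu$. Let $S$ be its support, and regard $\ell^1(S)$ as a subspace of $\ell^1(\X)$.
\vskip .1cm

{\it Step 1.} For $t,z>0$ define $U_t(z)=\int_0^1s^{z-1}K_{ts,t}\,ds$, so that $zU_t(z)$ is stochastic. Say that $z$ is good if there is a matrix $U(z)$ on $S$ such that $xU_t(z)\to xU(z)$ in $\ell^1(\X)$ as $t\to\infty$, for all $x\in\ell^1(S)$. Then $zU(z)$ is stochastic. The value $z=1$ is good, with $U(1)_{ij}=J(i,j)/\mu_i$, and $\mu U(1)=\mu$.

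By the Chapman-Kolmogorov equations and Fubini's theorem,
$$U_t(y)-U_t(z)=(z-y)\int_0^1s^{z-1}U_{ts}(y)K_{ts,t}\,ds.$$
If $y$ is good, it follows that $x\big(I+(z-y)U(y)\big)U_t(z)\to xU(y)$ for all $x\in\ell^1(S)$. When $0<z<2y$, the matrix $I+(z-y)U(y)$ is invertible on $\ell^1(S)$. So $z$ is good, and
\begin{equation}\label{resolvent}
U(z)=\big(I+(z-y)U(y)\big)^{-1}U(y).
\end{equation}
Iterating, every $z>0$ is good. Also $\mu\,zU(z)=\mu$, and $U(y)-U(z)=(z-y)U(y)U(z)$ for all $y,z>0$.
\vskip .1cm

{\it Step 2.} For bounded $f$, let $m^N_t(j)=\E\big[\big(\int_0^1f(T_{ts})ds\big)^N;\,T_t=j\big]$. Splitting off the last of the $N$ time variables,
$$m_t^N=N\int_0^1s^{N-1}m_{ts}^{N-1}D_fK_{ts,t}\,ds.$$
Since $m_t^0\to\mu$, induction and Step 1 give
\begin{equation}\label{jointmom}
\E\big[\nu_n(f)^N;\,T_n=j\big]\to N!\,\big[\mu D_fU(1)D_fU(2)\cdots D_fU(N)\big]_j.
\end{equation}
As $\E[\nu_n]$ and $\pi_n$ tend to $\mu$, the pairs $(\nu_n,T_n)$ are tight. By \eqref{jointmom}, they converge in distribution.
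\vskip .1cm

{\it Step 3.} Since they preserve $\mu$, the matrices $zU(z)$ act as contractions on $L^2(\mu)$. We use the ergodic theorem for such pseudo-resolvents on a reflexive space \cite[VIII.4]{Yosida}: as $z\to\infty$, $zU(z)$ converges strongly to the projection $\Pi$ onto the closure of their common range, along their common kernel. In particular $U(z)=\Pi U(z)\Pi$.

Here $\Pi$ is a stochastic matrix with $\Pi^2=\Pi$ and $\mu\Pi=\mu$. As $\mu>0$ on $S$, the set $S$ splits into closed irreducible classes of $\Pi$, which we take as the blocks. The $i$th row of $\Pi$ is invariant and carried by $[i]$, so it equals $\mu^{[i]}$. Thus the range of $\Pi$ consists of the functions which are constant on blocks.

On this range $U(z)$ is injective with dense image. By the Hille-Yosida theorem, it is the resolvent of a strongly continuous contraction semigroup $\{p_t\}$. This semigroup preserves positivity, constants and the measure $\langle\mu(B)\rangle$, because $zU(z)$ does. We have found a block process with
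$$U(z)=\int_0^\infty e^{-zt}\bar p_t\,dt.$$
For the pair \eqref{jointlimit},
$$\E\big[\nu(f)^N;T=j\big]=N!\int_{u_1<\cdots<u_N<0}e^{\sum_lu_l}\big[\mu D_f\bar p_{u_2-u_1}D_f\cdots D_f\bar p_{-u_N}\big]_j\,du.$$
In terms of the gaps $t_l=u_{l+1}-u_l$, with $u_{N+1}=0$, we have $\sum_lu_l=-\sum_ll\,t_l$. So this equals the limit in \eqref{jointmom}, and \eqref{jointlimit} follows.
\vskip .1cm

{\it Step 4.} The Laplace transform of $\bar p_t$ satisfies \eqref{resolvent} for any block process. Hence $J$ determines $\bar p_t$, and $\bar p_0$ determines the blocks. Finally, given a block process, take $T_1\sim\mu$ and $K_n=\bar p_{\log(1+1/n)}$ on $S$. Then $K_{m,n}=\bar p_{\log(n/m)}$ for $m<n$, and $J_n\to D_\mu\int_0^\infty e^{-t}\bar p_t\,dt$. \qed

\subsubsection{Proof of Corollary \ref{annealing}}
The matrix
$$V_n=\big(I+n(I-K_n)\big)^{-1}=\frac1{n+1}\sum_{l\geq0}\Big(\frac n{n+1}K_n\Big)^l$$
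is stochastic. By Cramer's rule its entries are logarithmico-exponential functions of $n$, and such functions are eventually monotone \cite{Hardy}. So $\sum_n\|V_n-V_{n-1}\|<\infty$, and $V_n$ has a limit $V$. Let $U_n=\frac1n\sum_{m\leq n}K_{m,n}$. Then
$$(n+1)U_{n+1}=nU_nK_n+I,\qquad(n+1)V_n=nV_nK_n+I.$$
Subtracting, $(n+1)\|U_{n+1}-V_n\|\leq n\|U_n-V_{n-1}\|+n\|V_n-V_{n-1}\|$. Therefore
$$(n+1)\|U_{n+1}-V_n\|\leq C+\sum_{m=2}^nm\|V_m-V_{m-1}\|=o(n),$$
by Kronecker's lemma. Since $\pi_n\to\mu$, we get $J_n\to D_\mu V$, and Theorem \ref{joint} applies. \qed

\end{document}
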